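\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hf}{Hf}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title{CKP Bosonization Formulae\\ from One Operator Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bosonization theorem for the CKP hierarchy
[van~de Leur~J.W., Orlov~A.Yu., Shiota~T., \textit{SIGMA} \textbf{8} (2012), 036].
The product of two vertex operators, acting on polynomials in even and odd times,
equals $1/(z+y)$ plus a symmetric series. The symmetry embeds the bosonic Fock space
into the polynomials, and the value of the series at $y=-z$ shows that the embedding
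is onto. All relations of the currents and of the fermion field follow, without
delta functions or a count of dimensions.
\end{abstract}

\section{Introduction}

Date, Jimbo, Kashiwara and Miwa \cite{DJKM} proposed to describe the CKP hierarchy by
a free bosonic field $\phi(z)$ on a Fock space $F$. Van de Leur, Orlov and Shiota
\cite{LOS} completed this description. They showed that if the exponentials of the
currents $J_n$ are removed from $\phi(z)$, what remains is a free fermion $\theta(z)$.
The modes of $\theta(z)$ and the currents identify $F$ with a ring of polynomials in even
and odd times, and $\phi(z)$ with an explicit vertex operator. This is the main result
of \cite{LOS}, obtained there in Subsections~2.1--2.3. We prove it in
Subsections \ref{s:bosons}--\ref{s:iso}, which end with its full statement.

The proof in \cite{LOS} takes place in $F$. It starts from the Heisenberg relations for
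the $J_n$, computes $[J_n,\phi(z)]$, and derives three exchange identities. The product
of two $\theta$'s then has a double pole, so the anticommutator involves a delta function
and its derivative, with operator coefficients which must be shown to reduce to scalars.
Finally, a character identity shows that the modes generate all of $F$. The survey
\cite{A} and the outline in the introduction of \cite{KL2} proceed in the same order.

Here we start from the polynomials. In this direction the exponentials lower the order
of the pole instead of raising it, and the only calculation needed is the
product~\eqref{key}. It replaces all the steps just listed. In particular, the Heisenberg
relations and the character identity become consequences. We use Taylor's formula, the
Leibniz rule, and the fact that a polynomial vanishing at $y=\pm z$ is divisible
by $z\mp y$.

The idea of building free bosons from a vertex operator and fermions is due to Friedan,
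Martinec and Shenker \cite{FMS}, who applied it to the $\beta\gamma$ system; see also
\cite{W}. Recovering the current from a product of two vertex operators is familiar from
the ordinary boson--fermion correspondence \cite{F}. As noted in \cite{LOS}, a similar
vertex operator appears already in \cite{KL1}. Thus the formulae below are known, and our
contribution is the argument that obtains the whole theorem from \eqref{key}.
In Subsection~\ref{s:tau} and Section~\ref{s:poly} we deduce the formula for the tau
function, the Pfaffian--Hafnian identity of \cite{IKO}, and the orthogonality of the
polynomials $\mathsf C_\lambda$ of \cite{LOS}.

\section{CKP bosonization}

We keep the normalization of \cite{LOS}. Throughout, $k$ runs over $1,3,5,\dots$ and
$r$ over $\frac12,\frac32,\frac52,\dots$, and $I$ is the union of these two sets.
Rational functions of $z$ and $y$ are expanded in increasing powers of $y$, that is, in
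the field $\C((z))((y))$.

\subsection{Free bosons and their currents}\label{s:bosons}

Consider the relations
\begin{equation}\label{weyl}
[\phi_i,\phi_j]=(-1)^{j-\frac12}\delta_{i,-j},\qquad i,j\in\tfrac12+\Z .
\end{equation}
Their Fock space is $F=\C[\phi_{\frac12},\phi_{\frac32},\dots]\,|0\rangle$, on which
$\phi_r$ acts by multiplication and $\phi_{-r}$ acts as
$(-1)^{r-\frac12}\partial/\partial\phi_r$. It is graded by $\deg\phi_r=r$, and
$\langle0|$ is the functional taking the constant term.

Put $\phi(z)=\sum_j\phi_jz^{j-\frac12}$, and let ${:}\phi_i\phi_j{:}$ be the product with
the smaller index on the right. Then ${:}\phi(z)\phi(y){:}$ is symmetric in $z$ and $y$,
and by \eqref{weyl}
\begin{equation}\label{phiphi}
\phi(z)\phi(y)=\frac1{z+y}+{:}\phi(z)\phi(y){:}\,,\qquad
\frac1{z+y}=\sum_r(-1)^{r-\frac12}z^{-r-\frac12}y^{r-\frac12}.
\end{equation}
The operators $J_i$, $i\in\pm I$, are defined by
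\begin{gather}
H(z)=\sum_{n\ \mathrm{odd}}J_nz^{-n-1}:=-\tfrac12\,{:}\phi(z)\phi(-z){:}\,,\qquad
V_\pm(z):=\exp\Big(\pm\sum_k\frac2kJ_{\pm k}z^{\mp k}\Big),\label{H}\\
\theta(z)=2\sum_{j\in\frac12+\Z}J_jz^{-j-\frac12}:=V_-(z)^{-1}\phi(z)V_+(z)^{-1}.
\label{theta}
\end{gather}
Since $J_k$ lowers the degree by $k$, the series $V_+(z)^{-1}v$ terminates for every
$v\in F$. Hence $\theta(z)$ is a well-defined map $F\to F((z))$. Every $J_i$ has degree
$-i$. No commutation relation of the $J_i$ is assumed.

\subsection{A vertex operator in even and odd times}

Let
\[
B=\C[t_1,t_3,\dots]\otimes\Lambda[t_{\frac12},t_{\frac32},\dots],\qquad\deg t_i=i,
\]
where the second factor is a Grassmann algebra. Write $\partial_i$ for the left
derivative in $t_i$, and set
\begin{equation}\label{a}
a_i=\partial_i\quad(i\in I),\qquad a_{-k}=-\frac k2\,t_k,\qquad
a_{-r}=(-1)^{r-\frac12}\,\frac r2\,t_r .
\end{equation}
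Replacing each $J_i$ by $a_i$ in the mode expansions of $H$, $V_\pm$ and $\theta$ gives,
respectively,
\begin{gather*}
h(z)=\sum_k\Big(z^{-k-1}\partial_k-\frac k2\,t_kz^{k-1}\Big),\qquad
U_-(z)=\exp\sum_kt_kz^k,\qquad U_+(z)=\exp\sum_k\frac2kz^{-k}\partial_k,\\
\eta(z)=\eta_-(z)+\eta_+(z),\qquad
\eta_-(z)=\sum_r r\,t_r(-z)^{r-\frac12},\qquad
\eta_+(z)=2\sum_rz^{-r-\frac12}\partial_r .
\end{gather*}
The $U_\pm$ act on the first factor of $B$, and $\eta$ acts on the second. We define
\begin{equation}\label{X}
X(z)=\sum_{j\in\frac12+\Z}X_jz^{j-\frac12}:=U_-(z)\eta(z)U_+(z)\colon\ B\to B((z)).
\end{equation}
The series $X(z)1$ contains no negative powers of $z$, so $X_{-r}1=0$ for all $r$.

\subsection{The product of two vertex operators}

The identities below are understood as applied to an arbitrary element of $B$. Their
values lie in $B((z))((y))$, which is a vector space over $\C((z))((y))$. Call a series
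of operators \emph{regular} if its values lie in $B[[z,y]][z^{-1},y^{-1}]$. In a regular
series we may interchange $z$ and $y$, or put $y=\pm z$. If a regular series vanishes at
$y=\pm z$, its quotient by $z\mp y$ is again regular. To see this, multiply a value by a
power of $zy$ to get a power series, and divide each homogeneous component, which is a
polynomial.

By Taylor's formula $U_+(z)$ is the substitution $t_k\mapsto t_k+\frac2kz^{-k}$. As
$\exp\sum_k\frac2k(y/z)^k=\frac{z+y}{z-y}$, we have
\begin{equation}\label{UU}
U_+(z)U_-(y)=\frac{z+y}{z-y}\,U_-(y)U_+(z).
\end{equation}
By the Leibniz rule,
\begin{equation}\label{etaeta}
\eta_+(z)\eta_-(y)+\eta_-(y)\eta_+(z)=\sum_{m\ge0}(2m+1)(-y)^mz^{-m-1}
=\frac{z-y}{(z+y)^2}.
\end{equation}
Introduce the normally ordered products
\begin{align*}
E&=\exp\Big(\sum_kt_k(z^k+y^k)\Big)
   \exp\Big(\sum_k\frac2k(z^{-k}+y^{-k})\partial_k\Big),\\
A&=\eta_-(z)\eta_-(y)+\eta_-(z)\eta_+(y)-\eta_-(y)\eta_+(z)+\eta_+(z)\eta_+(y).
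\end{align*}
Equations \eqref{UU} and \eqref{etaeta} give
$X(z)X(y)=\frac{z+y}{z-y}\,E\,\big(\frac{z-y}{(z+y)^2}+A\big)$, that is,
\begin{equation}\label{key}
X(z)X(y)=\frac1{z+y}+N(z,y),\qquad
N(z,y):=\frac{E-1}{z+y}+(z+y)\,\frac{EA}{z-y}.
\end{equation}

Both $E$ and $EA$ are regular: negative powers of $z$ and $y$ come only with derivatives,
and in each factor of $B$ the derivatives act first. The series $E-1$ is symmetric, and
it vanishes at $y=-z$ because $k$ is odd. The series $EA$ is antisymmetric, so it vanishes
at $y=z$. Therefore \emph{both quotients in $N$, and hence $N$ itself, are regular and
symmetric}. At $y=-z$ the second term of $N$ vanishes and the first becomes a derivative:
\begin{equation}\label{diag}
N(z,-z)=\frac{\partial E}{\partial y}\Big|_{y=-z}
=\sum_k\big(k\,t_kz^{k-1}-2z^{-k-1}\partial_k\big)=-2h(z).
\end{equation}

\subsection{The isomorphism $\sigma$}\label{s:iso}

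Equations \eqref{phiphi} and \eqref{key} have the same form: the scalar series $1/(z+y)$
plus a symmetric series. The symmetric series does not contribute to commutators of
modes, so the $X_j$ satisfy the same relations \eqref{weyl} as the $\phi_j$. Since also
$X_{-r}1=0$, the linear map
\[
\sigma\colon F\to B,\qquad
P(\phi_{\frac12},\phi_{\frac32},\dots)|0\rangle\mapsto P(X_{\frac12},X_{\frac32},\dots)\,1,
\]
is well defined and satisfies $\sigma\phi(z)=X(z)\sigma$.

The kernel of $\sigma$ is stable under all $\partial/\partial\phi_r$ and does not contain
$|0\rangle$. Every nonzero polynomial has a partial derivative, of some order, which is a
nonzero constant. Hence \emph{$\sigma$ is injective}.

Comparing \eqref{phiphi} with \eqref{key} once more, we get
$\sigma\,{:}\phi(z)\phi(y){:}=N(z,y)\,\sigma$. At $y=-z$ this reads
$\sigma H(z)=h(z)\sigma$, by \eqref{H} and \eqref{diag}. Consequently
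$\sigma V_\pm(z)^{-1}=U_\pm(z)^{-1}\sigma$, and by \eqref{theta} and \eqref{X}
\[
\sigma\theta(z)=U_-(z)^{-1}X(z)U_+(z)^{-1}\sigma=\eta(z)\sigma .
\]
Thus $\sigma J_i=a_i\sigma$ for all $i\in\pm I$. In particular the image of $\sigma$,
which contains $1$, is stable under multiplication by every $t_i$. Hence
\emph{$\sigma$ is surjective}.

It follows that the $J_i=\sigma^{-1}a_i\sigma$ obey the evident relations of the
operators \eqref{a}. Moreover, $\sigma$ takes each monomial in the $J_{-i}$, applied to
$|0\rangle$, to a nonzero multiple of the same monomial in the $t_i$. This determines
$\sigma$ and shows that it preserves degrees. We have proved the following.

\begin{theorem}[van de Leur, Orlov and Shiota \cite{LOS}]
Let $J_i$, $i\in\pm I$, be the operators on $F$ defined by \eqref{H} and \eqref{theta}.
\begin{enumerate}
\item[\rm(a)] They satisfy
\[
[J_i,J_j]_s=\frac j2\,(-1)^{\lfloor j-\frac12\rfloor}\delta_{i,-j},
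\]
where the bracket is the anticommutator if $i,j\in\frac12+\Z$ and the commutator
otherwise. For $i\in I$ one has $J_i|0\rangle=0$ and $\langle0|J_{-i}=0$.

\item[\rm(b)] There is a unique linear isomorphism $\sigma\colon F\to B$ such that
\[
\sigma|0\rangle=1,\qquad
\sigma J_i\sigma^{-1}=\frac{\partial}{\partial t_i},\qquad
\sigma J_{-i}\sigma^{-1}=(-1)^{\lfloor\frac12-i\rfloor}\,\frac i2\,t_i\qquad(i\in I).
\]
It preserves degrees. The vectors $J_{-i_1}\cdots J_{-i_n}|0\rangle$, where $n\ge0$,
$i_1\ge\dots\ge i_n$ lie in $I$, and no element of $\frac12+\Z$ is repeated, form a basis
of $F$.

\item[\rm(c)] The bosonic field becomes
\[
\sigma\phi(z)\sigma^{-1}
=\exp\Big(\sum_kt_kz^k\Big)
 \exp\Big(\sum_k\frac2kz^{-k}\frac{\partial}{\partial t_k}\Big)
 \sum_r\Big(r\,t_r(-z)^{r-\frac12}+2z^{-r-\frac12}\frac{\partial}{\partial t_r}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In the last formula of Subsection~2.3 of \cite{LOS}, the coefficient $r$ in (c) is printed
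as $2r$. This is a misprint, since it would give
$\phi_{-\frac12}\phi_{\frac12}|0\rangle=2|0\rangle$. The value $r$ agrees with the formula
for $\sigma J_{-i}\sigma^{-1}$ in \cite{LOS} and with Subsection~3.1 there.
\end{remark}

\begin{remark}
Comparing graded dimensions in (b) returns the character identity used in \cite{LOS}:
$\prod_r(1-q^r)^{-1}=\prod_k(1-q^k)^{-1}\prod_r(1+q^r)$.
\end{remark}

\subsection{The tau function and the bilinear equation}\label{s:tau}

Let $\mathbf s=(s_i)_{i\in I}$ be a second set of times, with the usual sign rule: the
odd times $s_r$ anticommute with the half-integer modes $J_j$ and $a_j$. Put
$\Gamma(\mathbf s)=\exp\sum_{i\in I}s_iJ_i$. Under $\sigma$ the exponent becomes the even
derivation $\sum_is_i\partial_i$, so $\Gamma(\mathbf s)$ becomes the shift
$t_i\mapsto t_i+s_i$. Since $\sigma$ preserves degrees, $\langle0|$ becomes evaluation at
$\mathbf t=0$. Therefore
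\begin{equation}\label{vev}
(\sigma v)(\mathbf s)=\langle0|\Gamma(\mathbf s)\,v,\qquad v\in F .
\end{equation}
The map $\sigma$ and formula \eqref{vev} extend to the completions of $F$ and $B$ by
degree. For a vector $v=g|0\rangle$ in the completion, we find that $\tau=\sigma v$ is the
tau function $\langle0|\Gamma(\mathbf t)g|0\rangle$. Applying $\sigma\otimes\sigma$ gives
the CKP bilinear equation in terms of the times:
\[
\Res_z\phi(z)v\otimes\phi(-z)v=0
\quad\Longleftrightarrow\quad
\Res_zX(z)\tau\otimes X(-z)\tau=0 .
\]

\begin{remark}
By (c) and \eqref{UU}, with expansions in $|z_1|>\dots>|z_{2n}|$,
\[
\sigma\big(\phi(z_1)\cdots\phi(z_{2n})|0\rangle\big)
=\prod_{p<q}\frac{z_p+z_q}{z_p-z_q}\;
U_-(z_1)\cdots U_-(z_{2n})\,\eta(z_1)\cdots\eta(z_{2n})\,1 .
\]
Put $\mathbf t=0$. By Wick's rule, the vacuum expectation of a product of free bosons
(fermions) is the Hafnian (Pfaffian) of the two-point functions. These are given by
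\eqref{phiphi} and \eqref{etaeta}. As in \cite{LOS}, we obtain the identity of \cite{IKO}:
\[
\Hf\Big(\frac1{z_p+z_q}\Big)_{1\le p,q\le 2n}
=\prod_{p<q}\frac{z_p+z_q}{z_p-z_q}\,
\Pf\Big(\frac{z_p-z_q}{(z_p+z_q)^2}\Big)_{1\le p,q\le 2n}.
\]
\end{remark}

\section{Related orthogonal polynomials}\label{s:poly}

Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition into odd parts, in which the
part $k$ occurs $m_k(\lambda)$ times. Following \cite{LOS}, set
\[
|\lambda\rangle=\frac1{d_\lambda}\,
\phi_{\frac{\lambda_1}2}\cdots\phi_{\frac{\lambda_\ell}2}|0\rangle,\qquad
d_\lambda^2=(-1)^{\frac12(|\lambda|-\ell)}\prod_km_k(\lambda)!\,,\qquad
\mathsf C_\lambda=\sigma|\lambda\rangle .
\]

Consider polynomials in even or odd variables $x_i$, and fix nonzero constants $c_i$.
There is exactly one symmetric bilinear form with $(1,1)=1$ for which
$\partial/\partial x_i$ is adjoint to $c_ix_i$. Indeed, moving the variables across one at
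a time forces distinct ordered monomials $x^m=\prod_ix_i^{m_i}$ to be orthogonal, with
\begin{equation}\label{form}
(x^m,x^m)=\prod_im_i!\,c_i^{-m_i},
\end{equation}
and the form so defined has the required property. On $F$ take $x_r=\phi_r$ and
$c_r=(-1)^{r-\frac12}$. Then the $|\lambda\rangle$ form an orthonormal basis, and
$\phi_j^*=\phi_{-j}$.

From \eqref{H} and \eqref{theta} we now get, in turn,
\begin{gather*}
\phi(z)^*=z^{-1}\phi(z^{-1}),\qquad H(z)^*=-z^{-2}H(z^{-1}),\\
V_\pm(z)^*=V_\mp(z^{-1}),\qquad\theta(z)^*=z^{-1}\theta(z^{-1}).
\end{gather*}
Thus $J_k^*=-J_{-k}$ and $J_r^*=J_{-r}$. Carrying the form over to $B$ by $\sigma$ and
using \eqref{a}, we arrive at the following statement.

\begin{corollary}
The $\mathsf C_\lambda$ form an orthonormal basis of $B$ for the form \eqref{form} with
$x_i=t_i$, $c_k=\frac k2$ and $c_r=(-1)^{r-\frac12}\frac r2$.
\end{corollary}

For instance, \eqref{X} gives
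\[
\mathsf C_{(1)}=\tfrac12t_{\frac12},\qquad
d_{(1,1)}\mathsf C_{(1,1)}=t_1,\qquad
d_{(3)}\mathsf C_{(3)}=\tfrac12t_1t_{\frac12}-\tfrac32t_{\frac32}.
\]
The scalar squares of the right-hand sides are $1$, $2$ and $2-3=-1$, which are the values
of $d_\lambda^2$. The signs of the $c_r$ are forced by part (b) of the Theorem; they differ
from those of the scalar product printed in Subsection~4.2 of \cite{LOS}.

\end{document}
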